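\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\sw{\preceq}
\newcommand\eps{\epsilon}
\newcommand\Lh{\mathcal{L}_{1/2}}
\newcommand\Lo{\mathcal{L}_{1}}
\newcommand\co{\mathrm{co}}
\newcommand\val{\mathrm{val}}
\newcommand\rec{\mathrm{rec}}
\newcommand\NP{\mathrm{NP}}
\newcommand\NEXP{\mathrm{NEXP}}

\begin{document}

\title{Optimal Bounds for the Boolean Hierarchy over Level $1/2$\\
of the Straubing-Th\'erien Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A language belongs to the class $\Lh(k)$ if it is the symmetric difference of
$k$ languages that are closed under insertion of letters. The union of these
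classes is the class $\Lo$ of piecewise testable languages. Schmitz and Wagner
showed that a regular language lies in $\Lh(k)$ exactly when no chain of word
extensions that starts in the language alternates $k$ times. We determine how
many alternations are possible and how hard it is to count them. A piecewise
testable language accepted by a deterministic automaton with $n$ states lies in
$\Lh(2^{n-1})$, whatever the alphabet, and $2^{n-1}$ is optimal for every
$n\ge2$. For two nondeterministic automata with $n$ states in total, alternating
chains are either infinite or shorter than $18^n$. This closes a gap left open
by Holub, Masopust and Thomazo up to a constant factor in the exponent, and we
obtain the same precision for every alphabet size. Finally, membership in
$\Lh(k)$ is $\co\NEXP$-complete when $k$ is part of the input and written in
binary. It is $\co\NP$-complete when $k$ is unary or the alphabet is fixed.

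\noindent{\bf Classification:} finite automata, piecewise testable languages,
boolean hierarchy, computational complexity
\end{abstract}

\section{Introduction}

This paper concerns the descriptional and computational complexity of piecewise
testable languages. These are the boolean combinations of languages
$A^*a_1A^*\cdots A^*a_nA^*$ over a finite alphabet $A$, and they form level
$\Lo$ of the Straubing-Th\'erien hierarchy. Finite unions of such products form
level $\Lh$, which corresponds to the existential sentences of first-order logic
with order \cite{tho82}. The classes $\Lh(k)$ of the boolean hierarchy over
$\Lh$ measure how many existential sentences must be combined to define a given
language.

Let $m^+(L)$ be the largest number of alternations between $L$ and its
complement along a chain of words that starts in $L$ and grows by insertion of
letters. Stern \cite{ste85} proved that $L\in\Lo$ if and only if $m^+(L)$ is
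finite. He also proved that a finite $m^+(L)$ is at most $2^{n|A|^2}$ if $L$ is
accepted by a deterministic finite automaton (dfa) with $n$ states. Schmitz and
Wagner \cite{sw98} refined the first result to the criterion
$L\in\Lh(k)\Leftrightarrow m^+(L)<k$. They deduced an NL algorithm for each
fixed $k$ and, from Stern's bound, an exponential space algorithm for computing
$m^+(L)$.

Much of the later work concerns decidability. Gla{\ss}er, Schmitz and Selivanov
\cite{gss16} treat further boolean hierarchies and prove NL-hardness of their
single classes; see also the survey \cite{cpp18}. Higher levels of the
Straubing-Th\'erien hierarchy were decided by Place and Zeitoun \cite{pz19}, and
decidability of all levels of the dot-depth hierarchy has recently been
announced \cite{dot26}. On the quantitative side, the best bound we know of is
due to Holub, Masopust and Thomazo \cite{hmt19}. They consider chains that
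alternate between two nondeterministic automata (nfas) with $n_1$ and $n_2$
states. If there is no infinite chain, they bound the number of words by
$O(\max(n_1,n_2)^{|A|})$, which is tight for a fixed alphabet. For growing
alphabets they construct chains of $\Omega(2^{n_1+n_2})$ words and ask for the
true order of growth. In particular, they ask whether more letters than states
are of any help.

Our first result is the exact form of Stern's dichotomy. For a dfa $F$ with $n$
states over an arbitrary alphabet,
\[
  L(F)\in\Lo \iff m^+(L(F))<2^{n-1} \iff L(F)\in\Lh(2^{n-1}).
\]
For no $n\geq2$ can $2^{n-1}$ be replaced by a smaller number, and $n-1$ letters
suffice to show this (Theorem~\ref{main}).

Our second result carries the dichotomy over to two nfas, and hence to
separation. If there is no infinite alternating chain, then every alternating
chain has fewer than $18^{n_1+n_2}$ words (Theorem~\ref{nfa}). So the worst case
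in the problem of \cite{hmt19} is $2^{\Theta(n_1+n_2)}$; we do not determine the
base. The method also covers small alphabets. With $n$ states and $d<n$ letters,
the highest class of the boolean hierarchy that is needed has index
$2^{\Theta(d\log(2n/d))}$ (Theorem~\ref{range}).

Third, we classify the question $L(F)\in\Lh(k)$ when both $F$ and $k$ are given.
It is $\co\NEXP$-complete for binary $k$, and $\co\NP$-complete for unary $k$ or
a fixed alphabet (Theorem~\ref{complexity}). In particular, $m^+$ cannot be
computed in polynomial time. To our knowledge, NL-hardness was the only lower
bound known.

We close with a word on methods. The earlier upper bounds grow with the number
of letters. Our proofs charge alternations to states, so that each state costs a
constant factor. For a dfa this factor is exactly $2$, by a parity argument. The
lower bounds use chains that behave like counters. In the hardness proof three
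such counters run over one word and check a tiling.

\section{Preliminaries}

We write $u\sw v$ if $u$ is a subword of $v$, that is, if $u$ arises from $v$ by
deleting letters. The empty word is $\eps$. By Higman's lemma \cite{hig52},
$\Lh$ consists of exactly the languages that are upward closed under $\sw$. For
$k\ge1$, the class $\Lh(k)$ consists of the symmetric differences of $k$
languages from $\Lh$, and $\co\Lh(k)$ consists of their complements.

A \emph{chain} is a finite or infinite sequence $w_0\sw w_1\sw\cdots$, where
repetitions are allowed. Its \emph{height} is the number of its terms. It
\emph{alternates} between two languages if the terms with even index lie in one
of them and those with odd index in the other. By composing embeddings, we may
regard the words of a finite chain as nested sets of positions of its last word.
We use this view throughout.

Let $m^+(L)$ be the supremum of all $m$ for which there is a chain
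$w_0\sw\cdots\sw w_m$ with $w_i\in L$ exactly for even $i$. We put
$m^+(\emptyset)=-1$ and $m^-(L)=m^+(\overline L)$.

\begin{thm}[\cite{ste85,sw98}]\label{crit}
Let $L$ be regular and $k\geq1$.
\begin{enumerate}
\item $L\in\Lo$ if and only if $m^+(L)$ is finite.
\item $L\in\Lh(k)$ if and only if $m^+(L)<k$.
\item $L\in\co\Lh(k)$ if and only if $m^-(L)<k$.
\end{enumerate}
\end{thm}

A dfa has a total transition function, so a rejecting sink counts as a state.
Its initial state is $s_0$, and $sw$ is the state reached from $s$ by the word
$w$. An nfa may have several initial states. Whether a dfa accepts a language in
$\Lo$ can be decided in NL \cite{ch91,sw98}. By $\NEXP$ we mean nondeterministic
time $2^{n^{O(1)}}$. Completeness refers to polynomial time many-one reductions.

\section{Word Extension Chains as Counters}

We begin with the device behind our exponential lower bounds. It rests on
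Zimin-type words, whose prefixes serve a similar purpose in \cite{hmt19}. Fix
$d\geq1$ and a radix $r\geq2$, and let every letter have a \emph{rank} in
$\{0,\ldots,d-1\}$.

\begin{defi}
A position of a word $w$ is a \emph{record} if no letter to its left has a
larger rank. Let $\rec_j(w)$ be the number of records of rank $j$. The word $w$
is \emph{legal} if $\rec_j(w)<r$ for all $j$. Its \emph{value} is then
$\val(w)=\sum_j\rec_j(w)\,r^j$.
\end{defi}

Extending a legal word to a legal word cannot decrease the value, and records
can move only if the value increases.

\begin{lemma}\label{rigid}
Let $u\sw x\sw v$ be given as nested sets of positions, with $u$ and $v$ legal.
Then $\val(u)\le\val(v)$. If equality holds, then $u$, $x$ and $v$ have the same
records. In that case $x$ is legal with the same value, and the three words are
all empty or all begin at the same position.
\end{lemma}

\begin{proof}
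We use induction on the number $d$ of ranks; for $d=0$ all words are empty.
Every position of rank $d-1$ is a record, so $\rec_{d-1}(u)\le\rec_{d-1}(v)$. If
this inequality is strict, then $\val(u)<\val(v)$. Otherwise the three words
have the same positions of rank $d-1$. Their other records are the records of
their prefixes before the first such position, or of the whole words if there is
none. The induction hypothesis applies to these prefixes. For the last
assertion, note that the first position of a nonempty word is a record.
\end{proof}

For $t\geq1$ let $\nu(t)$ be the largest $j$ such that $r^j$ divides $t$.

\begin{lemma}\label{count}
\begin{enumerate}
\item The first letter of a legal word of value $t\geq1$ has rank $\nu(t)$.
\item If $0\le t<r^d$ and $c_i$ is a letter of rank $\nu(i)$ for $1\le i\le t$,
      then $c_t\cdots c_2c_1$ is legal with value $t$.
\end{enumerate}
\end{lemma}

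\begin{proof}
The first letter is a record of least rank, which gives Statement 1. Putting a
letter of rank $j$ in front of a word cancels the records of smaller rank, adds
one of rank $j$, and keeps all others. For $j=\nu(t)$ this is how the digits
change from $t-1$ to $t$.
\end{proof}

Suppose that every rank is used by some letter, and let $L_{d,r}$ be the set of
legal words of even value.

\begin{propo}\label{lower}
The language $L_{d,r}$ lies in $\Lo$ and satisfies $m^+(L_{d,r})\geq r^d-1$. It
is accepted by a dfa with $2d(r-1)+2$ states, and for $r=2$ by a dfa with $d+1$
states.
\end{propo}

\begin{proof}
The words of Lemma~\ref{count}.2 form a chain with $r^d-1$ alternations. If
$u\sw x\sw v$ with $u,v\in L_{d,r}$ and $x\notin L_{d,r}$, then
$\val(u)<\val(v)$ by Lemma~\ref{rigid}. Hence $m^+(L_{d,r})$ is finite.

Apart from an initial state and a sink, a dfa needs to store only the largest
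rank seen, the number of records of that rank, and the parity of the value. For
$r=2$ take accepting states $0,\ldots,d-1$, with $0$ initial, and a rejecting
sink. A letter of rank $j$ leads from $i$ to $\max(i,j)$ if $j\neq i$, and to
the sink if $j=i$.
\end{proof}

\section{An Optimal Bound for Membership in $\Lh(k)$}

In this section we show that no dfa admits more alternations than the binary
counter. Fix a minimal dfa with $n\geq2$ states whose language is in $\Lo$. For
a state $q$ let
\[
  A_q=\{a\in A\mid qa=q\}\qquad\text{and}\qquad
  P_q=\{p\mid pw=q\text{ for some }w\in A_q^*\}.
\]
The following facts go back to Simon \cite{sim75}; see also \cite{kp13}. We
derive them from Theorem~\ref{crit}.

\begin{lemma}\label{simon}
\begin{enumerate}
\item The states can be ordered as $s_0<s_1<\cdots<s_{n-1}$ so that $p\le pa$
      for all states $p$ and letters $a$.
\item If $a\in A_q$, then $p\in P_q$ if and only if $pa\in P_q$.
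\end{enumerate}
\end{lemma}

\begin{proof}
No infinite chain leads from $s_0$ alternately to two different states.
Otherwise we could append a word that distinguishes these states and obtain
infinitely many alternations. Now let $s_0x=p$.

If $puv=p$, then the chain $x(uv)^i\sw x(uv)^iu\sw x(uv)^{i+1}$, $i\geq0$, shows
that $pu=p$. So reachability is a partial order, and any linear extension of it
satisfies Statement 1.

In Statement 2, $pa\in P_q$ clearly implies $p\in P_q$. Conversely, let $pu=q$
with $u\in A_q^*$. By Statement 1, the state $q'=p(au)^i$ is the same for all
$i\geq n$. The chain $x(au)^i\sw xu(au)^i\sw x(au)^{i+1}$, $i\geq n$, leads
alternately to $q'$ and $q$. Hence $q'=q$, and so $pa\in P_q$.
\end{proof}

We count alternations separately for each of the sets $P_q$.

\begin{defi}
Let $\chi_q(w)=1$ if $s_0w\in P_q$, and $\chi_q(w)=0$ otherwise. Let
$\gamma_q(w)$ be the largest number of changes in a sequence
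$0,\chi_q(w_0),\ldots,\chi_q(w_m)$, where $w_0\sw\cdots\sw w_m=w$. Finally, put
$\lambda_q(w)=\sum_{p<q}\gamma_p(w)$.
\end{defi}

Note that $\chi_q(w)=1$ if $s_0w=q$, and that $\chi_q(w)=0$ if $s_0w>q$.

\begin{propo}\label{basic}
For every state $q$ and all words $u,w$ the following hold.
\begin{enumerate}
\item $\gamma_q(w)\equiv\chi_q(w)\pmod 2$.
\item If $u\sw w$, then $\gamma_q(u)\le\gamma_q(w)$ and
      $\lambda_q(u)\le\lambda_q(w)$.
\item If $w\neq\eps$, then $\gamma_q(w)\le\gamma_q(v)+1$ for some proper subword
      $v$ of $w$.
\item If $a\in A_q$, then $\gamma_q(wa)=\gamma_q(w)$.
\item If $s_0w\geq q$, then $\lambda_q(w)$ is even.
\item If $u\sw w$, $s_0u\neq s_0w$ and $\min(s_0u,s_0w)<q$, then
      $\lambda_q(u)<\lambda_q(w)$.
\end{enumerate}
\end{propo}

\begin{proof}
Statements 1 and 2 are immediate. For 3, take an optimal chain for $w$. We may
assume that it starts with $\eps$, and we let $v$ be its last term different
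from $w$. For 4, take a chain ending in $wa$ and delete the last position of
$wa$ from all terms containing it. This yields a chain ending in $w$, and by
Lemma~\ref{simon}.2 the values of $\chi_q$ are unchanged. In 5, we have
$\chi_p(w)=0$ for all $p<q$, so all summands are even. In 6, let
$p=\min(s_0u,s_0w)$. Then $\chi_p(u)\neq\chi_p(w)$, and hence
$\gamma_p(u)<\gamma_p(w)$ by 1 and 2.
\end{proof}

The next lemma says that a state contributes no more alternations than all
earlier states together.

\begin{lemma}\label{key}
If $q>s_0$, then $\gamma_q(w)\le\lambda_q(w)$ for every word $w$.
\end{lemma}

\begin{proof}
We omit the index $q$ from $\chi$, $\gamma$ and $\lambda$, and call a word $x$
\emph{low} if $s_0x<q$. If $b\notin A_q$ and $x$ is not low, then $s_0xb>q$.
Therefore
\begin{equation}\label{star}
  b\notin A_q\text{ and }\chi(xb)=1\quad\Longrightarrow\quad x\text{ is low}.
\end{equation}
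We prove two statements together by induction on $|w|$:
\begin{enumerate}
\item[(I)] If $w=xb$ with a letter $b\notin A_q$, then
           $\gamma(w)\le\lambda(x)+1$.
\item[(II)] $\gamma(w)\le\lambda(w)$.
\end{enumerate}
For the empty word, $\gamma(\eps)\le1=\gamma_{s_0}(\eps)\le\lambda(\eps)$. Now
let $w=xb$ with $b\in A$, and choose $v$ by Proposition~\ref{basic}.3. Then
either $\gamma(w)=\gamma(v)$, or $\gamma(w)=\gamma(v)+1$ and
$\chi(w)\neq\chi(v)$.

\emph{Proof of} (I). If $v\sw x$, then
$\gamma(w)\le\gamma(v)+1\le\lambda(v)+1\le\lambda(x)+1$. Otherwise $v=yb$ for a
proper subword $y$ of $x$, and $\gamma(v)\le\lambda(y)+1$ by induction. This
suffices if $\gamma(w)=\gamma(v)$. In the remaining case $\chi(yb)\neq\chi(xb)$.
Then $s_0y\neq s_0x$, and one of $x,y$ is low by \eqref{star}.
Proposition~\ref{basic}.6 gives $\lambda(y)<\lambda(x)$, so
$\gamma(w)\le\lambda(y)+2\le\lambda(x)+1$.

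\emph{Proof of} (II). If $b\in A_q$, then
$\gamma(w)=\gamma(x)\le\lambda(x)\le\lambda(w)$. So let $b\notin A_q$. There are
three cases.

\emph{Case 1}. The word $x$ is not low. Then $\gamma(w)$ is even by
\eqref{star}, and $\lambda(x)$ is even by Proposition~\ref{basic}.5. Hence (I)
improves to $\gamma(w)\le\lambda(x)\le\lambda(w)$.

\emph{Case 2}. The word $x$ is low and $w$ is not. Then
$\lambda(x)+1\le\lambda(w)$ by Proposition~\ref{basic}.6, and (I) applies.

\emph{Case 3}. The word $w$ is low. If $\gamma(w)=\gamma(v)$, then
$\gamma(w)\le\lambda(v)\le\lambda(w)$. Otherwise $s_0v\neq s_0w$, and
Proposition~\ref{basic}.6 gives $\gamma(w)\le\lambda(v)+1\le\lambda(w)$.
\end{proof}

\begin{thm}\label{main}
Let $F$ be a dfa with $n$ states over any alphabet. Then the following are
equivalent:
\begin{enumerate}
\item[(1)] $L(F)\in\Lo$,
\item[(2)] $m^+(L(F))<2^{n-1}$ and $m^-(L(F))<2^{n-1}$,
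\item[(3)] $L(F)\in\Lh(2^{n-1})\cap\co\Lh(2^{n-1})$.
\end{enumerate}
For every $n\geq2$ and every alphabet with at least $n-1$ letters, some dfa with
$n$ states accepts a language in $\Lo\setminus\Lh(2^{n-1}-1)$.
\end{thm}

\begin{proof}
By Theorem~\ref{crit}, only $(1)\Rightarrow(2)$ needs proof. We may assume that
$F$ is minimal and $n\geq2$. We have $\chi_{s_0}(w)=1$ exactly for
$w\in A_{s_0}^*$. This set contains $\eps$ and is closed under taking subwords,
so $1\le\lambda_{s_1}(w)=\gamma_{s_0}(w)\le2$ for all $w$. By Lemma~\ref{key},
\[
  \lambda_{s_{j+1}}(w)=\lambda_{s_j}(w)+\gamma_{s_j}(w)\le2\lambda_{s_j}(w)
  \qquad(1\le j\le n-2).
\]
Hence $\lambda_{s_{n-1}}$ takes its values in $\{1,\ldots,2^{n-1}\}$. By
Proposition~\ref{basic}.6, it increases along a chain whenever the state reached
changes. So a chain alternating between $L(F)$ and its complement has height at
most $2^{n-1}$, which is (2).

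For the last assertion take $L_{n-1,2}$ from Proposition~\ref{lower}.
\end{proof}

The number $2^{n-1}$ is also known as the worst-case state complexity of
reversal for piecewise testable languages \cite{jm13}. That result concerns
adding letters at the left end of a word, whereas the chains above may grow at
any position.

\section{A Dichotomy for Two Nondeterministic Automata}

Now we let chains alternate between two arbitrary regular languages. Since
repetitions are allowed, a common word of the two languages already gives an
infinite chain.

\begin{thm}\label{nfa}
Let $F$ and $F'$ be nfas with $n$ states in total, and suppose that no infinite
chain alternates between $L(F)$ and $L(F')$. Then every chain alternating
between them has height less than $18^n$. If the alphabet has $d\le n$ letters,
the height is also at most $3(12n/d)^{2d}$.
\end{thm}

We take the two state sets to be disjoint. Call a state $p$ of $F$ and a state
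$p'$ of $F'$ \emph{linked} if there is an infinite chain
$x_1\sw x_1'\sw x_2\sw x_2'\sw\cdots$ such that each $x_i$ leads from an initial
state of $F$ to $p$, and each $x_i'$ leads from an initial state of $F'$ to
$p'$. Two initial states are linked. Two accepting states are not, by
hypothesis. For $D\subseteq A$, call a state \emph{$D$-full} if it lies on a
closed path whose label contains exactly the letters of $D$. The following rules
are the familiar pumping steps from separation by piecewise testable languages
\cite{cmm13,prz13}.

\begin{lemma}\label{rules}
Let $p$ and $p'$ be linked. Then $q$ and $q'$ are linked in each of the
following cases.
\begin{enumerate}
\item Some letter leads from $p$ to $q$ and from $p'$ to $q'$.
\item For some $D$ there are paths from $p$ to $q$ and from $p'$ to $q'$, both
      labelled in $D^*$ and both visiting a $D$-full state.
\end{enumerate}
\end{lemma}

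\begin{proof}
In the first case, append the letter to every word of a chain linking $p$ and
$p'$. In the second case, insert $i$ copies of the closed path at the $D$-full
state into either path. The resulting label is in $D^*$ and has every word of
$D^*$ of length at most $i$ as a subword. So there is an infinite chain whose
terms lead alternately from $p$ to $q$ and from $p'$ to $q'$. Concatenate it
term by term with a chain linking $p$ and $p'$.
\end{proof}

Fix a chain $u_1\sw v_1\sw\cdots\sw u_N\sw v_N$ with $u_t\in L(F)$ and
$v_t\in L(F')$. View its words as nested subsets of the positions
$1,\ldots,\ell$ of $v_N$. Choose accepting runs $\alpha_t$ on $u_t$ and
$\beta_t$ on $v_t$. For a \emph{cut} $i\in\{0,\ldots,\ell\}$, let $\alpha_t(i)$
and $\beta_t(i)$ be the states of these runs after they have read their
positions up to $i$. We say that $t$ is \emph{linked at $i$} if $\alpha_t(i)$
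and $\beta_t(i)$ are linked. It \emph{breaks over} the interval $(g,h]$, where
$g<h$, if it is linked at $g$ but not at $h$.

Every $t$ breaks over $(0,\ell]$. If $t$ breaks over an interval that is divided
into subintervals, then it breaks over one of them. Moreover,
\begin{equation}\label{one}
  \text{at most one $t$ breaks over a given interval $(i-1,i]$.}
\end{equation}
Indeed, by Lemma~\ref{rules}.1 position $i$ must then belong to $v_t$ but not to
$u_t$, and this determines $t$.

\begin{defi}
A \emph{window} is a triple $W=(g,h,T)$, where $T\subseteq\{1,\ldots,N\}$ is
nonempty and every $t\in T$ breaks over $(g,h]$. Its \emph{size} is $|T|$. We
associate with it
\begin{enumerate}
\item the set $Q(W)$ of all states $\alpha_t(i),\beta_t(i)$ with $t\in T$ and
      $g\le i\le h$,
\item the set $A(W)$ of letters at the positions of $v_{\max T}$ in $(g,h]$, and
\item the graph $G(W)$ of all transitions between states of $Q(W)$ with label in
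      $A(W)$.
\end{enumerate}
The \emph{components} of $W$ are the strongly connected components of $G(W)$. We
write $\rho(W)$ for $|Q(W)|$ minus the number of components.
\end{defi}

Between the cuts $g$ and $h$, the runs with index in $T$ are paths in $G(W)$. A
\emph{subwindow} of $W$ is a window $W'=(g',h',T')$ with $g\le g'<h'\le h$ and
$T'\subseteq T$. Then $G(W')$ is a subgraph of $G(W)$, so $\rho(W')\le\rho(W)$.
If both $Q(W')=Q(W)$ and $\rho(W')=\rho(W)$, the two windows have the same
components.

The first bound on the size of a window does not involve the alphabet.

\begin{lemma}\label{win1}
Every window $W$ has size less than $B(W)=6^{|Q(W)|}\,3^{\rho(W)}$.
\end{lemma}

\begin{proof}
Let $W=(g,h,T)$ be a counterexample of least size, and put $B=B(W)$. This number
is a multiple of $6$. We have $|T|=B$, since otherwise we could remove an
element of $T$. Every subwindow $W'$ of smaller size has size less than $B(W')$.
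For these subwindows it follows that
\begin{enumerate}
\item[(a)] if the size is at least $B/6$, then $Q(W')=Q(W)$, and
\item[(b)] if the size is at least $B/3$, then $W'$ has the same components as
           $W$.
\end{enumerate}
The number of $t\in T$ that are not linked at a cut is $0$ at $g$ and $B$ at
$h$. By \eqref{one} it increases by at most one from each cut to the next. So it
equals $B/2$ at some cut $i$. Let $T_1$ be the set of $t\in T$ not linked at
$i$, and let $T_2=T\setminus T_1$. The elements of $T_1$ break over $(g,i]$, and
those of $T_2$ break over $(i,h]$. Let $T^-$ consist of the $2B/3$ smallest
elements of $T$, and $T^+$ of the other $B/3$. One of $T_1\cap T^-$ and
$T_2\cap T^-$ has at least $B/3$ elements.

\emph{Case 1}. Suppose $|T_1\cap T^-|\geq B/3$. Then $|T_1\cap T^+|\le B/6$, so
$|T_2\cap T^+|\geq B/6$. Consider the subwindows
\[
  W^-=(g,i,T_1\cap T^-)\qquad\text{and}\qquad W^+=(i,h,T_2\cap T^+),
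\]
and put $D=A(W^-)$. Choose a component $C$ of $W$ in the automaton $F$ that is
not entered by any edge of $G(W)$ from another component. By (a) for $W^+$, some
run $\alpha_t$ with $t\in T^+$ is in $C$ at a cut between $i$ and $h$. By the
choice of $C$, this run is in $C$ at all cuts from $g$ to $i$. Since $t$ exceeds
all elements of $T^-$, the run reads every letter of $D$ on the way. So every
letter of $D$ labels a transition inside $C$. By (b) for $W^-$, the set $C$ is
strongly connected by transitions with labels in $D$. Hence all states of $C$
are $D$-full. In the same way we choose a component $C'$ in $F'$ and find that
all its states are $D$-full.

If $t\in T_1\cap T^-$ and $\alpha_t(g)\notin C$, then $\alpha_t$ avoids $C$
between $g$ and $i$. By (a), there are fewer than $B/6$ such $t$. Likewise,
fewer than $B/6$ elements of $T_1\cap T^-$ have $\beta_t(g)\notin C'$. So some
$t\in T_1\cap T^-$ has $\alpha_t(g)\in C$ and $\beta_t(g)\in C'$. This $t$ is
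linked at $g$, and both its runs read only letters of $D$ in $(g,i]$. By
Lemma~\ref{rules}.2 it is linked at $i$, a contradiction.

\emph{Case 2}. Suppose $|T_2\cap T^-|\geq B/3$, so that $|T_1\cap T^+|\geq B/6$.
Now put
\[
  W^-=(i,h,T_2\cap T^-),\qquad W^+=(g,i,T_1\cap T^+),\qquad D=A(W^-).
\]
Choose components $C$ in $F$ and $C'$ in $F'$ that are not left by any edge of
$G(W)$. By (a) for $W^+$, each of them contains a run with index in $T^+$ at all
cuts from $i$ to $h$. Together with (b) for $W^-$, this shows as before that all
their states are $D$-full. A run with index in $T$ that is outside $C$ at $h$
avoids $C$ between $i$ and $h$, and similarly for $C'$. So the same counting
gives a $t\in T_2\cap T^-$ with $\alpha_t(h)\in C$ and $\beta_t(h)\in C'$. This
$t$ is linked at $i$, and hence at $h$ by Lemma~\ref{rules}.2. Again this is a
contradiction.
\end{proof}

The second bound trades letters against states.

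\begin{lemma}\label{win2}
Let $\kappa\geq2$ be an integer. Every window $W$ has size at most
$(4\kappa)^{e(W)}$, where $e(W)=|A(W)|+|Q(W)|/(\kappa-1)$.
\end{lemma}

\begin{proof}
We use induction on the size of $W=(g,h,T)$, and may assume $|T|\geq2$. Put
$D=A(W)$ and $B=(4\kappa)^{e(W)-1}$. Since $D$ is nonempty, $B\geq1$. By
induction, a subwindow of smaller size has size at most $B$ if it lacks a letter
of $D$ or at least $\kappa-1$ states of $Q(W)$. We must show $|T|\le4\kappa B$.

Let $T^-$ consist of the $\lfloor|T|/2\rfloor$ smallest elements of $T$, and let
$T^+=T\setminus T^-$. Call an interval \emph{complete} if every letter of $D$
occurs in it at a position of $v_{\max T^-}$.

\emph{Case 1}. The interval $(g,h]$ cannot be divided into $\kappa$ complete
intervals. Cut off shortest complete initial intervals as long as possible, and
split off the last position of each. This divides $(g,h]$ into at most $\kappa$
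incomplete intervals and at most $\kappa-1$ single positions. At most $B$
elements of $T^-$ break over an incomplete interval, and at most one breaks over
a single position. Hence $|T^-|\le\kappa B+\kappa-1$, and
$|T|\le2|T^-|+1\le4\kappa B$.

\emph{Case 2}. There are cuts $g=g_0<\cdots<g_\kappa=h$ such that all
$(g_{j-1},g_j]$ are complete. By Lemma~\ref{rules}.2, for each $t\in T^+$ one of
$\alpha_t,\beta_t$ visits no $D$-full state between $g$ and $h$. By symmetry,
assume that this holds for $\alpha_t$ for all $t$ in a set $T'\subseteq T^+$
with $|T'|\geq|T^+|/2$. Such a run reads all letters of $D$ in each
$(g_{j-1},g_j]$. It must therefore change its component there, or it would visit
a $D$-full state.

Number the components of $W$ in $F$ as $1,\ldots,c$ in topological order.
Between $g_{j-1}$ and $g_j$, the runs $\alpha_t$ with $t\in T'$ visit only the
components $j,\ldots,c-\kappa+j$. So they all avoid the same $\kappa-1$
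components. Thus at most $B$ elements of $T'$ break over $(g_{j-1},g_j]$, and
$|T|\le4|T'|\le4\kappa B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nfa}]
Given a chain of height at least $2$, we may assume that it starts in $L(F)$.
Group its words into $N$ pairs, dropping the last word if necessary, so that the
height is at most $2N+1$. The window $(0,\ell,\{1,\ldots,N\})$ has at least two
components, so $N<6^n3^{n-2}$ by Lemma~\ref{win1}. This gives the first bound.
For $d\le n$ apply Lemma~\ref{win2} with $\kappa=\lceil n/d\rceil+1\le3n/d$ to
obtain $N\le(12n/d)^{2d}$.
\end{proof}

We give two applications. The first uses the known passage from chains to
separators \cite{cmm13}.

\begin{coro}
Let $F$ and $F'$ be nfas with $n$ states in total. If some language in $\Lo$
contains $L(F)$ and is disjoint from $L(F')$, then so does some language in
$\Lh(18^n)$.
\end{coro}

\begin{proof}
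By Theorem~\ref{crit}.1, no infinite chain alternates between $L(F)$ and
$L(F')$. Let $X_i\in\Lh$ be the upward closure of the set of last words of
alternating chains of height $i$ that start in $L(F)$. These sets decrease, and
they are empty for $i\geq18^n$. A word of $L(F)$ lies in $X_1$, and if it lies
in $X_i$ with $i$ even, then it lies in $X_{i+1}$. So it lies in an odd number
of the $X_i$. Similarly, a word of $L(F')$ lies in an even number of them. Take
the symmetric difference of all $X_i$.
\end{proof}

For the second application, let $\mu(n,d)$ be the least $k$ such that $\Lh(k)$
contains every language of $\Lo$ accepted by a dfa with at most $n$ states and
$d$ letters.

\begin{thm}\label{range}
Let $n,d\geq2$. If $d\geq n-1$, then $\mu(n,d)=2^{n-1}$. If $d\le n-1$, then
\[
  \max\Big\{2^d,\Big(\frac{n-1}{2d}\Big)^{d}\Big\}\;\le\;\mu(n,d)\;\le\;
  3\Big(\frac{24n}{d}\Big)^{2d},
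\]
and hence $\log\mu(n,d)=\Theta(d\log(2n/d))$ with absolute constants.
\end{thm}

\begin{proof}
The first assertion is Theorem~\ref{main}. For the upper bound, apply
Theorem~\ref{nfa} to a dfa and its complement. For the lower bounds, use
Proposition~\ref{lower} with $r=2$ and with
$r=\lfloor(n-2)/(2d)\rfloor+1\geq(n-1)/(2d)$; if the latter is $1$, there is
nothing to prove. The first lower bound gives the stated order for $n\le16d$,
and the second gives it for $n>16d$.
\end{proof}

\section{The Complexity of the Membership Problem}

For fixed $k$, membership in $\Lh(k)$ is NL-complete \cite{sw98,gss16}. We now
make $k$ part of the input.

\begin{thm}\label{complexity}
The problem of deciding, for a dfa $F$ and $k\geq1$, whether $L(F)\in\Lh(k)$ is
\begin{enumerate}
\item $\co\NEXP$-complete if $k$ is written in binary,
\item $\co\NP$-complete if $k$ is written in unary, and
\item $\co\NP$-complete in either notation for every fixed alphabet with at
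      least two letters.
\end{enumerate}
In Statements 2 and 3, hardness holds already for finite languages.
\end{thm}

The upper bounds rest on the existence of short witnesses.

\begin{lemma}\label{short}
Let $L\in\Lo$ have a minimal dfa with $n$ states. If $m^+(L)\geq k$, then this
is witnessed by a chain of words of length at most $(k+1)(n-1)$.
\end{lemma}

\begin{proof}
Take a witness $w_0\sw\cdots\sw w_k$. For each $w_i$, mark the positions at
which its run changes state. By Lemma~\ref{simon}.1 there are at most $n-1$ of
them. Delete all unmarked positions from all words. Each word loses only letters
that it read in self-loops, so it reaches the same state as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complexity}, except for
$\co\NEXP$-hardness]
To verify $L(F)\notin\Lh(k)$, minimize $F$ and accept if $L(F)\notin\Lo$.
Otherwise guess and check a chain as in Lemma~\ref{short}. This takes time
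polynomial in $k$ and the size of $F$. For a fixed alphabet,
Theorem~\ref{range} bounds a finite $m^+(L(F))$ by a polynomial in the number of
states, so larger values of $k$ can be rejected at once.

For $\co\NP$-hardness, let $C_1,\ldots,C_m$ be clauses over $\ell$ variables,
and write assignments as words in $\{a,b\}^\ell$. The finite language
\[
  L=\{a^{2i}bx\mid 1\le i\le m,\ x\in\{a,b\}^\ell\text{ satisfies }C_i\}
\]
has a dfa with $O(m\ell)$ states. If $a^{2i}bx\sw a^{2j}bx'$, then comparing the
first occurrences of $b$ gives $x\sw x'$. Hence $x=x'$ and $i\le j$. If $i<j$,
the word $a^{2i+1}bx\notin L$ lies between the two. So $m^+(L)=2s-1$, where $s$
is the largest number of simultaneously satisfiable clauses. Thus
$L\in\Lh(2m-1)$ if and only if the clauses are unsatisfiable.
\end{proof}

For the remaining lower bound we use the exponential tiling problem. An instance
consists of a finite set $\Theta$ of tiles, relations $H,V\subseteq\Theta^2$, a
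tile $\theta_*$, and a number $\ell\geq1$ in unary. Put $N=2^\ell$ and $M=N^2$.
A \emph{solution} is an $N\times N$ square of tiles, listed row by row as
$\theta_1,\ldots,\theta_M$, such that
\[
  \theta_1=\theta_*,\qquad
  (\theta_{t-1},\theta_t)\in H\text{ if }N\nmid t-1,\qquad
  (\theta_t,\theta_{t+N})\in V\text{ if }t+N\le M.
\]
The existence of a solution is $\NEXP$-complete, by the standard encoding of
successive machine configurations as rows \cite{bgg97,veb97}.

We will force a long chain to write a solution from right to left. Two pointers
follow one row behind and compare the tiles. The main difficulty is that a chain
may also insert tiles into parts of the word that were written earlier.

A \emph{cell} is a letter $(j,\theta)$ with $0\le j\le2\ell$ and
$\theta\in\Theta$; it has rank $j$ and tile $\theta$. We use radix $r=2$, so
legal words of cells have values below $2M$. The alphabet consists of the cells
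and three \emph{marks} $\#_0,\#_1,\#_2$. For a word $w$ containing $\#_h$, let
$y_h(w)$ be the subword formed by all cells after the first $\#_h$. Its
\emph{head} is its first position, or $\infty$ if it is empty. If $y_h(w)$ is
legal, let $v_h(w)$ be its value.

\begin{defi}
The language $L$ of the instance consists of the words that satisfy the
following conditions.
\begin{enumerate}
\item[(L1)] For each $h$, the mark $\#_h$ occurs, it occurs exactly twice before
  the head of $y_h$, and $y_h$ is legal. Moreover, $y_0$ contains all cells.
\item[(L2)] The entries of $(v_0-N,v_1,v_2)$ lie in $\{0,\ldots,M\}$. Modulo
  $3$, this triple has one of the forms $(c,c,c)$, $(c+1,c,c)$, $(c+1,c+1,c)$.
\item[(L3)] For the first two forms, $y_1$ and $y_2$ have the same head. For the
  third form, $y_1$ is $y_2$ with exactly one more cell in front.
\item[(L4)] For the third form, let $\tau_h$ be the tile at the head of $y_h$,
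  if there is one. Then $\tau_1=\theta_*$ if $v_2=0$, $(\tau_2,\tau_1)\in H$ if
  $N\nmid v_2$, and $(\tau_1,\tau_0)\in V$ if $v_0\le M$.
\end{enumerate}
\end{defi}

A dfa for $L$ can be built in polynomial time. The records of $y_h$ present the
binary digits of $v_h$, least significant first. So $O(\ell)$ states suffice to
test legality, to compute $v_h$ modulo $3$, or to compare $v_h$ with a constant.
Divisibility by $N$ can be read from the rank of the head. Further small
automata store the cell at a head, count the marks before it, and count up to
two cells between the first $\#_1$ and the first $\#_2$. We take the product of
a constant number of these automata.

For $w\in L$ put $\sigma(w)=v_0(w)-N+v_1(w)+v_2(w)$, so that
$0\le\sigma(w)\le3M$.

\begin{lemma}\label{convex}
Let $u\sw x\sw w$ with $u,w\in L$. Then $v_h(u)\le v_h(w)$ for all $h$. If
$x\notin L$, then $\sigma(u)<\sigma(w)$.
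\end{lemma}

\begin{proof}
The first $\#_h$ can only move to the left when letters are inserted. So
$y_h(u)$, $y_h(x)$ and $y_h(w)$ are nested, and Lemma~\ref{rigid} gives the
first claim. Suppose that $\sigma(u)=\sigma(w)$. By the same lemma, for each $h$
these three words are legal with the same value and the same head. Thus $x$
satisfies (L2) and (L4). Before the head of $y_h$, both $u$ and $w$ have exactly
two marks $\#_h$, and therefore so has $x$. The rest of (L1) and (L3) concerns
the heads and the absence of cells before or between them. This passes from $w$
to $x$. Hence $x\in L$.
\end{proof}

\begin{lemma}\label{reduction}
We have $m^+(L)\geq6M$ if and only if the tiling instance has a solution.
\end{lemma}

\begin{proof}
Suppose that $\theta_1,\ldots,\theta_M$ is a solution. Extend it arbitrarily to
length $M+N<2M$, and put $c_t=(\nu(t),\theta_t)$. Start with the word
\[
  \#_0\#_0\,c_N\cdots c_1\,\#_1\#_1\#_2\#_2 .
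\]
For $t=1,\ldots,M$ perform three steps: put $\#_0\#_0c_{N+t}$ in front, insert
$\#_1\#_1$ directly before $c_t$, and insert $\#_2\#_2$ directly before $c_t$.
By Lemma~\ref{count}, the triples in (L2) after these steps are $(t,t-1,t-1)$,
$(t,t,t-1)$ and $(t,t,t)$. After the second step we have $\tau_0=\theta_{N+t}$,
$\tau_1=\theta_t$ and, if $t>1$, $\tau_2=\theta_{t-1}$. So all $3M+1$ words are
in $L$. In each step we can first insert a single one of the new marks. This
gives a word with one or three such marks before the corresponding head, which
violates (L1). Hence $m^+(L)\geq6M$.

Conversely, let $m^+(L)\geq6M$. By Lemma~\ref{convex} there is a chain
$w_0\sw\cdots\sw w_{3M}$ in $L$ with $\sigma(w_i)=i$. Each step increases
exactly one of $v_0,v_1,v_2$, and it does so by one. Checking the residues in
(L2) shows that the order must be $v_0,v_1,v_2,v_0,\ldots$ In particular,
\[
  (v_0,v_1,v_2)(w_{3t-1})=(N+t,\,t,\,t-1)\qquad(1\le t\le M).
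\]
View all words as sets of positions of $w_{3M}$. By Lemma~\ref{rigid}, the head
of $y_h$ along the chain depends only on $v_h$. Let $g_t$ be the head of $y_0$
when $v_0=t$, and let $f_t$ be the head of $y_1$ when $v_1=t$. By (L3) for
$w_{3t}$, the head of $y_2$ is also $f_t$ when $v_2=t$. By (L3) for $w_{3t-1}$,
\begin{equation}\label{gap}
  f_t<f_{t-1},\text{ and $w_{3t-1}$ has no cell strictly between $f_t$ and
  $f_{t-1}$.}
\end{equation}
Here $f_0=\infty$. Also $g_{t+1}<g_t$: we have $g_{t+1}\le g_t$, and the ranks
$\nu(t+1)$ and $\nu(t)$ at these positions differ.

\emph{Claim}. $g_t=f_t$ for $N\le t\le M$.

The cells at $g_M$ and $f_M$ have the largest rank $\nu(M)=2\ell$. The legal
word $y_0(w_{3M})$ has only one cell of that rank, so $g_M=f_M$. For
$N\le t\le M$ we thus have $g_t\geq f_M$, and there is an $s=s(t)$ in
$\{1,\ldots,M\}$ with $f_s\le g_t<f_{s-1}$. The first cell of $w_{3s-1}$ is at
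$g_{N+s}$. Hence $g_{N+s}\le f_s\le g_t$, which implies $t\le N+s$. So some
$w_i$ with $i\le3s-1$ has $v_0(w_i)=t$. All cells of $w_i$ belong to $w_{3s-1}$
and lie at positions at least $g_t\geq f_s$. This has two consequences. First,
$g_t=f_s$ by \eqref{gap}. Second, $y_0(w_i)\sw y_1(w_{3s-1})$, so $t\le s$ by
Lemma~\ref{rigid}. Since $g_t=f_{s(t)}$, the map $t\mapsto s(t)$ is strictly
increasing, and $s(M)\le M$ gives $s(t)\le t$. Thus $s(t)=t$, which proves the
claim.

Let $\theta_t$ be the tile at position $f_t$. In $w_{3t-1}$ we have
$\tau_1=\theta_t$ and, if $t>1$, $\tau_2=\theta_{t-1}$. If $N+t\le M$, the claim
gives $\tau_0=\theta_{N+t}$. So (L4) says that $\theta_1,\ldots,\theta_M$ is a
solution.
\end{proof}

By Theorem~\ref{crit}, the instance has no solution if and only if
$L\in\Lh(6M)$. The number $6M$ has $O(\ell)$ binary digits. This completes the
proof of Theorem~\ref{complexity}.

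Lemma~\ref{convex} also shows that $m^+(L)\le6M+1$. So the problem remains
$\co\NEXP$-hard under the promise that $L(F)\in\Lh(k+2)$. By the time hierarchy
theorem we obtain the following without any assumption.

\begin{coro}
No polynomial time algorithm computes $m^+(L(F))$ from $F$, even for dfas that
accept piecewise testable languages.
\end{coro}

It remains to compare our bounds with the open problem stated in \cite{hmt19}.
Consider two nfas with $n$ states in total and no infinite alternating chain,
and let $\delta$ be the largest number of states on a simple path in either of
them. That problem asks whether the height of alternating chains is at most
$(\delta^{n+1}-1)/(\delta-1)$, or even at most $2^n$. Theorem~\ref{nfa} proves
the first bound whenever $\delta\geq18$, and the second up to a constant factor
in the exponent. Whether $2^n$ itself is a valid bound for two arbitrary nfas
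remains open. For a dfa and its complement, which is the case that governs
membership in the boolean hierarchy, Theorem~\ref{main} gives the exact value.

\begin{thebibliography}{CMM13}

\bibitem[BGG97]{bgg97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\emph{The Classical Decision Problem}. Springer, 1997.

\bibitem[CH91]{ch91}
S.~Cho and D.~T. Huynh.
Finite-automaton aperiodicity is PSPACE-complete.
\emph{Theoretical Computer Science}, 88:99--116, 1991.

\bibitem[CMM13]{cmm13}
W.~Czerwi\'nski, W.~Martens, and T.~Masopust.
Efficient separability of regular languages by subsequences and suffixes.
In \emph{Proc.\ ICALP 2013}, pages 150--161.

\bibitem[CPP18]{cpp18}
O.~Carton, D.~Perrin, and J.-\'E. Pin.
A survey on difference hierarchies of regular languages.
\emph{Logical Methods in Computer Science}, 14(1:24), 2018.

\bibitem[Dot26]{dot26}
Every level of the dot-depth hierarchy is decidable.
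Preprint, arXiv:2612.46894.

\bibitem[GSS16]{gss16}
C.~Gla{\ss}er, H.~Schmitz, and V.~Selivanov.
Efficient algorithms for membership in boolean hierarchies of regular languages.
\emph{Theoretical Computer Science}, 646, 2016. Preliminary version in
\emph{Proc.\ STACS 2008}, pages 337--348.

\bibitem[Hig52]{hig52}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proc.\ London Math.\ Soc.} (3), 2:326--336, 1952.

\bibitem[HMT19]{hmt19}
\v{S}.~Holub, T.~Masopust, and M.~Thomazo.
On the height of towers of subsequences and prefixes.
\emph{Information and Computation}, 265, 2019. arXiv:1705.02813.

\bibitem[JM13]{jm13}
G.~Jir\'askov\'a and T.~Masopust.
On the state complexity of the reverse of R- and J-trivial regular languages.
In \emph{Proc.\ DCFS 2013}. arXiv:1304.0733.

\bibitem[KP13]{kp13}
O.~Kl\'{\i}ma and L.~Pol\'ak.
Alternative automata characterization of piecewise testable languages.
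In \emph{Proc.\ DLT 2013}.

\bibitem[PRZ13]{prz13}
T.~Place, L.~van Rooijen, and M.~Zeitoun.
Separating regular languages by piecewise testable and unambiguous languages.
In \emph{Proc.\ MFCS 2013}.

\bibitem[PZ19]{pz19}
T.~Place and M.~Zeitoun.
Going higher in first-order quantifier alternation hierarchies on words.
\emph{Journal of the ACM}, 66(2), 2019.

\bibitem[Sim75]{sim75}
I.~Simon.
Piecewise testable events.
In \emph{Automata Theory and Formal Languages}, LNCS 33, pages 214--222.
Springer, 1975.

\bibitem[Ste85]{ste85}
J.~Stern.
Characterizations of some classes of regular events.
\emph{Theoretical Computer Science}, 35:17--42, 1985.

\bibitem[SW98]{sw98}
H.~Schmitz and K.~W. Wagner.
The boolean hierarchy over level 1/2 of the Straubing-Th\'erien hierarchy.
arXiv:cs/9809118, 1998.

\bibitem[Tho82]{tho82}
W.~Thomas.
Classifying regular events in symbolic logic.
\emph{Journal of Computer and System Sciences}, 25:360--376, 1982.

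\bibitem[vEB97]{veb97}
P.~van Emde Boas.
The convenience of tilings.
In \emph{Complexity, Logic, and Recursion Theory}, pages 331--363.
Marcel Dekker, 1997.

\end{thebibliography}

\end{document}
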